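# A short proof of Hynd's theorem on the eigenvalue problem of singular ergodic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be convex and superlinear. Hynd proved that there is exactly one $\lambda^*$ for which $\max\{\lambda-\Delta u-f,\ |Du|-1\}=0$ has a viscosity solution on $\mathbb R^n$ with $u(x)/|x|\to1$, and that one such solution is convex with bounded Hessian. We give a short, self-contained proof. A fixed point in the set of convex 1-Lipschitz functions solves a finite-difference version of the problem, and the second-derivative estimate follows from the Lipschitz inequality alone. The proof needs no theorem of sums, Perron method, penalization or elliptic regularity. It gives the explicit bound $0\le D^2u^*\le(\lambda^*-\min f)I$.

## 1. Introduction

We look for $\lambda\in\mathbb R$ and $u\in C(\mathbb R^n)$ such that

$$\max\{\lambda-\Delta u-f,\ |Du|-1\}=0\quad\text{in }\mathbb R^n, \tag{E}$$

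$$\lim_{|x|\to\infty}u(x)/|x|=1. \tag{G}$$

A continuous function $u$ is a *viscosity subsolution* of (E) if

$$\max\{\lambda-\Delta\varphi(x)-f(x),\ |D\varphi(x)|-1\}\le0$$

whenever $\varphi\in C^2(\mathbb R^n)$ and $u-\varphi$ has a local maximum at $x$. It is a *supersolution* if the reverse inequality holds at local minima of $u-\varphi$, and a *solution* if it is both.

**Theorem.** *Let $f:\mathbb R^n\to\mathbb R$ be convex, with $f(x)/|x|\to\infty$ as $|x|\to\infty$. There is exactly one $\lambda^*\in\mathbb R$ for which* (E) *has a viscosity solution satisfying* (G). *For $\lambda=\lambda^*$ there is a convex solution $u^*\in C^{1,1}(\mathbb R^n)$ satisfying* (G) *and*

$$0\le D^2u^*\le(\lambda^*-\min f)\,I\quad\text{a.e.}$$

This contains Theorem 1.1 of Hynd [H1], where $f$ is also assumed smooth and the regularity conclusion is $D^2u^*\in L^\infty$.

### Previous work

Menaldi, Robin and Taksar [MRT] studied the underlying control problem by probabilistic methods. Under additional conditions on $f$, they obtained a convex Lipschitz solution.

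Hynd's proof (we refer to the arXiv version of February 2011) has five parts:

1. Comparison principles, proved by doubling variables and the theorem of sums [CIL].
2. Perron's method for the discounted equation, in which $\delta u$ replaces $\lambda$.
3. Convexity and a $\delta$-dependent Hessian bound, by two more applications of the theorem of sums.
4. An extension formula $u(x)=\min_y\{u(y)+|x-y|\}$, with $y$ in the closure of $\{|Du|<1\}$, proved by uniqueness for the eikonal equation.
5. A Hessian bound uniform in $\delta$, by Evans's penalization [E] and Bernstein-type estimates following Wiegner [W]. One then lets $\delta\to0$.

Hynd's later fully nonlinear generalization [H2] again uses the theorem of sums, Perron's method and penalization. Possamaï, Soner and Touzi [PST] treat polyhedral constraints and quadratic $f$, also by vanishing discount and Hynd's convexity argument. Chasseigne and Ichihara [CI] obtain (E) as a limit of viscous Hamilton–Jacobi equations, but for $f$ vanishing at infinity. Chen and Qian [CQ] prove regularity for a related problem with box constraints, starting from a concave solution constructed elsewhere. I know of no earlier proof of the theorem simpler than those of [H1, H2].

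### What is new

The proof below replaces all five parts. The only results it uses beyond calculus are the Arzelà–Ascoli theorem, bounded convergence, and Schauder's theorem: *a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point* [GT, Theorem 11.1]. Even Schauder's theorem can be replaced by the contraction principle (Remark 1).

There are three simplifications.

- **Convexity is built in.** We solve a finite-difference problem inside the class of convex 1-Lipschitz functions.
- **The Hessian bound takes one line.** Suppose $u$ is 1-Lipschitz and $u(x)=u(y)+|x-y|$. Hynd keeps $y$ fixed while varying $x$. This gives $D^2u(x)\le I/|x-y|$, which degenerates at the free boundary, and penalization covers the gap. We move $y$ together with $x$, which gives $u(x+z)-u(x)\le u(y+z)-u(y)$. So the discrete Laplacian at $x$ is at most that at $y$, where the equation determines it.
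- **Uniqueness comes last.** Mollifications of the $C^{1,1}$ solution serve as test functions for any other solution, so no doubling of variables is needed.

To my knowledge, the explicit Hessian bound is also new, as is its extension to arbitrary convex constraint sets (Remark 4).

Several ingredients are borrowed. Finding an ergodic constant from a fixed point modulo constants is standard in average-cost dynamic programming and weak KAM theory [F]. Our difference scheme is a monotone scheme in the sense of [BS], although we use no convergence theorem for such schemes. Moving $y$ with $x$ is the classical reason why infimal convolution preserves semiconcavity. Bounding the Hessian of a convex function by its trace is used in [H1] on $\{|Du|<1\}$, and also in [CQ]. The devices of mollifying the solution and multiplying it by a constant close to 1 both appear in [H1].

## 2. Proof of the theorem

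The function $f$ is continuous and attains its minimum. After translating $x$ and subtracting the same constant from $f$ and $\lambda$, we may assume

$$f\ge f(0)=0 .$$

Let $\mathcal C$ be the set of convex 1-Lipschitz functions $w$ on $\mathbb R^n$ with $w(0)=0$. These satisfy $|w(x)|\le|x|$, so on $\mathcal C$ locally uniform convergence is the same as convergence in the Banach norm $\sup_x|w(x)|/(1+|x|^2)$. The set $\mathcal C$ is convex, and it is compact by Arzelà–Ascoli.

For $h>0$ define the discrete Laplacian

$$\Delta_hw(x)=\frac1{h^2}\sum_{z\in\{\pm he_1,\dots,\pm he_n\}}\big(w(x+z)-w(x)\big),\qquad x\in\mathbb R^n .$$

We write $g^\varepsilon=\rho_\varepsilon*g$, where $\rho_\varepsilon\ge0$ is smooth and even, has integral 1, and is supported in $\overline B_\varepsilon(0)$.

### Step 1. The discrete problem

**Lemma.** *For each $h>0$ there are $\lambda_h\in\mathbb R$ and $u_h\in\mathcal C$ with the following property. For every $x\in\mathbb R^n$ there is a point $y=y_h(x)$ such that*

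$$u_h(x)=u_h(y)+|x-y|, \tag{1}$$

$$\lambda_h-f(x)\ \le\ \Delta_hu_h(x)\ \le\ \lambda_h-f(y). \tag{2}$$

*Proof.* Put $t=h^2/(2n)$. For $w\in\mathcal C$, the function $w+t\Delta_hw$ is the average of the $2n$ translates $w(\cdot\pm he_i)$, so it is convex and 1-Lipschitz. Define

$$Tw(x)=\min_{y\in\mathbb R^n}\big\{w(y)+t\Delta_hw(y)+tf(y)+|x-y|\big\}.$$

The expression in braces exceeds its value at $y=0$ by at least $tf(y)-2|y|$. Since $f$ is superlinear, the minimum is attained in a ball independent of $x$ and $w$. Hence $Tw_k\to Tw$ uniformly whenever $w_k\to w$ in $\mathcal C$.

The expression in braces is 1-Lipschitz in $x$ and jointly convex in $(x,y)$, so $Tw$ is 1-Lipschitz and convex. Thus $w\mapsto Tw-Tw(0)$ is a continuous self-map of $\mathcal C$. By Schauder's theorem it has a fixed point $u_h$.

Put $\lambda_h=Tu_h(0)/t$. Then $Tu_h=u_h+t\lambda_h$, which says that for every $x$,

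$$\min_y\Big\{\big[u_h(y)+|x-y|-u_h(x)\big]+t\big[\Delta_hu_h(y)+f(y)-\lambda_h\big]\Big\}=0 .$$

Taking $y=x$ gives the left inequality in (2). As $x$ is arbitrary, the second bracket is nonnegative everywhere. So is the first, because $u_h$ is 1-Lipschitz. Both brackets therefore vanish at a minimizer $y$. This gives (1) and $\Delta_hu_h(y)=\lambda_h-f(y)$.

By the Lipschitz bound and (1), for every $z$,

$$u_h(x+z)-u_h(x)\ \le\ u_h(y+z)+|x-y|-u_h(x)\ =\ u_h(y+z)-u_h(y).$$

Summing over $z=\pm he_i$ gives $\Delta_hu_h(x)\le\Delta_hu_h(y)=\lambda_h-f(y)$. ∎

### Step 2. The limit $h\to0$: growth and the Hessian bound

Differences commute with convolution:

$$(\Delta_hu_h)^\varepsilon=(\Delta_h\rho_\varepsilon)*u_h. \tag{3}$$

For fixed $\varepsilon$ and $0<h\le1$, the functions $\Delta_h\rho_\varepsilon$ are uniformly bounded and supported in a fixed ball. They converge uniformly to $\Delta\rho_\varepsilon$ as $h\to0$.

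Convolve the left inequality in (2) with $\rho_1$ and evaluate at $0$. By (3) and $|u_h(x)|\le|x|$, we get $\lambda_h\le M$, with $M$ independent of $h\le1$. Convexity gives $\Delta_hu_h\ge0$, so the right inequality in (2) yields

$$0\le\Delta_hu_h\le\lambda_h\le M,\qquad f(y_h(x))\le M. \tag{4}$$

Hence $|y_h(x)|\le R$, with $R$ independent of $x$ and of $h\le1$. By (1), $u_h(x)\ge|x|-2R$.

Choose a sequence $h\to0$ along which $\lambda_h\to\lambda\ge0$ and $u_h\to u$ in $\mathcal C$. All further limits in $h$ are taken along this sequence. Then $u$ is convex and

$$|x|-2R\le u(x)\le|x|,$$

so (G) holds. Each $u^\varepsilon$ is smooth and convex, with $|Du^\varepsilon|\le1$ and $|u^\varepsilon-u|\le\varepsilon$.

By (3), $(\Delta_hu_h)^\varepsilon\to\Delta u^\varepsilon$ pointwise. Mollifying $\lambda_h-f\le\Delta_hu_h\le\lambda_h$ and letting $h\to0$ gives

$$\lambda-f^\varepsilon\le\Delta u^\varepsilon\le\lambda\quad\text{in }\mathbb R^n. \tag{5}$$

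The eigenvalues of $D^2u^\varepsilon$ are nonnegative and have sum at most $\lambda$. So $0\le D^2u^\varepsilon\le\lambda I$, and $Du^\varepsilon$ is $\lambda$-Lipschitz. Applying Arzelà–Ascoli to $Du^\varepsilon$ as $\varepsilon\to0$, we find that $u\in C^1$ and that $Du$ is $\lambda$-Lipschitz. Since $u$ is convex,

$$0\le D^2u\le\lambda I\quad\text{a.e.}$$

### Step 3. The pair $(\lambda,u)$ solves (E)

We first show that

$$\Delta u^\varepsilon=\lambda-f^\varepsilon\quad\text{at every point where }|Du^\varepsilon|<1-2\lambda\varepsilon. \tag{6}$$

Suppose $|Du(x)|<1$. By (1), any cluster point $y$ of the bounded sequence $y_h(x)$ satisfies $u(x)-u(y)=|x-y|$. Now $|Du|\le1$ everywhere and $|Du|<1$ near $x$, so integrating along the segment from $y$ to $x$ forces $y=x$. Thus $y_h(x)\to x$, and (2) gives

$$\Delta_hu_h(x)\to\lambda-f(x)\quad\text{whenever }|Du(x)|<1 .$$

Now let $|Du^\varepsilon(x_0)|<1-2\lambda\varepsilon$. The vector $Du^\varepsilon(x_0)$ is an average of the $\lambda$-Lipschitz map $Du$ over $\overline B_\varepsilon(x_0)$, so $|Du|<1$ on that ball. By (4) and bounded convergence, $(\Delta_hu_h)^\varepsilon(x_0)\to\lambda-f^\varepsilon(x_0)$. The same sequence converges to $\Delta u^\varepsilon(x_0)$, which proves (6).

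Next let $\varphi\in C^2$, and suppose $u-\varphi$ has a local maximum or minimum at $x$. Then $|D\varphi(x)|=|Du(x)|\le1$. After adding $\pm|\cdot-x|^4$ to $\varphi$, we may assume the extremum is strict. Since $u^\varepsilon\to u$ uniformly, $u^\varepsilon-\varphi$ has a local extremum of the same kind at points $x_\varepsilon\to x$.

*At a maximum,* (5) gives

$$\Delta\varphi(x_\varepsilon)\ge\Delta u^\varepsilon(x_\varepsilon)\ge\lambda-f^\varepsilon(x_\varepsilon).$$

In the limit, $\lambda-\Delta\varphi(x)-f(x)\le0$. So $u$ is a subsolution.

*At a minimum,* there is nothing to prove unless $|D\varphi(x)|<1$. In that case $|Du^\varepsilon(x_\varepsilon)|=|D\varphi(x_\varepsilon)|<1-2\lambda\varepsilon$ for small $\varepsilon$, and (6) gives

$$\Delta\varphi(x_\varepsilon)\le\Delta u^\varepsilon(x_\varepsilon)=\lambda-f^\varepsilon(x_\varepsilon).$$

In the limit, $\lambda-\Delta\varphi(x)-f(x)\ge0$. So $u$ is a supersolution.

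### Step 4. Uniqueness of the eigenvalue

Let $v\in C(\mathbb R^n)$ satisfy (G) and be a viscosity solution of (E) with $\mu$ in place of $\lambda$. We test $v$ with $\tau u^\varepsilon$, where $\tau>0$ and $\tau\ne1$.

By (G), as $|x|\to\infty$ the function $v-\tau u$ tends to $+\infty$ if $\tau<1$, and to $-\infty$ if $\tau>1$. Since $|u^\varepsilon-u|\le\varepsilon$, the function $v-\tau u^\varepsilon$ attains a global minimum (if $\tau<1$) or maximum (if $\tau>1$) at some point $x_\varepsilon$. For fixed $\tau$, these points stay bounded as $\varepsilon\to0$. Note also that $f-\tau f^\varepsilon\to(1-\tau)f$ locally uniformly.

*If $\tau<1$,* then $|\tau Du^\varepsilon|<1$. The supersolution property of $v$ and (5) give

$$\mu\ \ge\ \tau\Delta u^\varepsilon(x_\varepsilon)+f(x_\varepsilon)\ \ge\ \tau\lambda+(f-\tau f^\varepsilon)(x_\varepsilon).$$

Since $(1-\tau)f\ge0$, letting $\varepsilon\to0$ gives $\mu\ge\tau\lambda$.

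*If $\tau>1$,* the subsolution property of $v$ gives $|Du^\varepsilon(x_\varepsilon)|\le1/\tau$. So (6) applies at $x_\varepsilon$ for small $\varepsilon$, and the subsolution property also gives

$$\mu\ \le\ \tau\Delta u^\varepsilon(x_\varepsilon)+f(x_\varepsilon)\ =\ \tau\lambda+(f-\tau f^\varepsilon)(x_\varepsilon).$$

Since $(1-\tau)f\le0$, letting $\varepsilon\to0$ gives $\mu\le\tau\lambda$.

Letting $\tau\to1$ from each side, we obtain $\mu=\lambda$. The theorem follows, with $\lambda^*=\lambda$ and $u^*=u$. ∎

## 3. Remarks

Nothing in this section is needed for the proof. In the arguments we keep the normalization $\min f=0$.

**Remark 1 (Schauder's theorem is only a convenience).** The definition of $T$ gives

$$\inf(w_1-w_2)\le Tw_1-Tw_2\le\sup(w_1-w_2).$$

Also $Tw-|\cdot|$ is bounded, because the minimum is attained in a fixed ball. So for $0<\theta<1$, the map $w\mapsto\theta\,(Tw-Tw(0))$ is a contraction of $\{w\in\mathcal C: w-\theta|\cdot|\text{ is bounded}\}$ for the complete metric $\sup(w_1-w_2)-\inf(w_1-w_2)$. Its fixed points have a cluster point in $\mathcal C$ as $\theta\to1$. By continuity of $T$, that cluster point serves as $u_h$.

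**Remark 2 (Sharpness).** Letting $\varepsilon\to0$ in (5) and undoing the normalization gives

$$\lambda^*-f\le\Delta u^*\le\lambda^*-\min f\quad\text{a.e.}$$

Looking near a minimum point of $f$, we get $\|\Delta u^*\|_{L^\infty}=\lambda^*-\min f$. In particular, when $n=1$ the Hessian bound is attained for every $f$.

**Remark 3 (Min-max formulas).** The proof also recovers Hynd's formulas $\lambda_-=\lambda^*=\lambda_+$ (see [H1] and the introduction of [H2]). Here

$$\lambda_-=\sup_\phi\ \inf_{\mathbb R^n}\,(\Delta\phi+f),\qquad \lambda_+=\inf_\psi\ \sup_{\{|D\psi|<1\}}(\Delta\psi+f),$$

where $\phi,\psi\in C^2(\mathbb R^n)$, $|D\phi|\le1$, and $\liminf_{|x|\to\infty}\psi(x)/|x|\ge1$.

The case $\tau<1$ of Step 4 uses only that $v$ is a supersolution with $\liminf v/|x|\ge1$. The case $\tau>1$ uses only that $v$ is a subsolution with $\limsup v/|x|\le1$. Taking $v=\psi$ and $v=\phi$ respectively gives $\lambda_-\le\lambda\le\lambda_+$.

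For $\lambda_+\le\lambda$, take $\psi=\tau u^\varepsilon$ with $\tau>1$ and $\varepsilon$ small. Jensen's inequality gives $f^\varepsilon\ge f\ge0$, so (6) gives $\Delta\psi+f\le\tau\lambda$ on $\{|D\psi|<1\}$. Now let $\tau\to1$.

For $\lambda_-\ge\lambda$, take $\phi=u^\varepsilon$. By convexity, $\Delta\phi+f\ge\lambda$ outside the compact set $\{f\le\lambda\}$. On that set, (5) gives $\Delta\phi+f\ge\lambda+f-f^\varepsilon$, and the right side tends to $\lambda$ uniformly as $\varepsilon\to0$.

**Remark 4 (Other gradient constraints).** The curvature of the unit ball was never used. Let $K$ be any compact convex set with $0\in\operatorname{int}K$, and put $\ell(x)=\max_{p\in K}p\cdot x$ and $b=\max_{p\in K}|p|$. Let $H$ be continuous, negative on $\operatorname{int}K$ and positive outside $K$. Then the theorem holds, with the same Hessian bound, for

$$\max\{\lambda-\Delta u-f,\ H(Du)\}=0,\qquad \lim_{|x|\to\infty}u(x)/\ell(x)=1 .$$

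The proof needs only the following changes.

- Replace $|x-y|$ by $\ell(x-y)$. Replace "1-Lipschitz" by $w(x)-w(y)\le\ell(x-y)$, which for $w\in C^1$ means $Dw\in K$.
- Replace the conditions $|p|\le1$, $|p|<1$ and $|p|<1-2\lambda\varepsilon$ on a gradient $p$ by $p\in K$, $p\in\operatorname{int}K$ and $\overline B_{2\lambda\varepsilon}(p)\subset\operatorname{int}K$.
- The lower bound in the Lemma's proof becomes $tf(y)-2b|y|$. The other elementary bounds become $|w(x)|\le b|x|$, $|u^\varepsilon-u|\le b\varepsilon$ and $\ell-2bR\le u\le\ell$.
- In Step 3, use that $p\cdot z<\ell(z)$ for $p\in\operatorname{int}K$ and $z\ne0$. In Step 4, use that $sK$ is a compact subset of $\operatorname{int}K$ for $0<s<1$.

For the Laplacian, this removes the strict convexity of $K$ and the uniform convexity of $H$ assumed in [H2, Theorem 1.1]. That theorem also covers fully nonlinear operators, which we do not treat.
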